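# Longwave equations with error bounds for a strongly anisotropic crystal step, and the motion of its facets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-sided model of a crystal step with desorption, anisotropic line energy and a corner energy is reduced to a local evolution equation that keeps the full dependence on the slope. We prove that the reduction is accurate to any prescribed order in the ratio $\epsilon$ of the diffusion length to the corner radius. The bound holds for every smooth line energy. It is uniform from the faceting regime, where slopes are of order one, to the Kuramoto–Sivashinsky regime, where the supersaturation is of order $1/\epsilon$. It shows that the correction terms of the existing longwave equation are incorrect, and it supplies the correct ones. Two long-time results are then proved for the unreduced model. At large flux the slope stays small forever, so facets do not form. Near equilibrium, long facets obey a closed system of ordinary differential equations with the scaling $l\sim t^{1/2}$.

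## I. Introduction

Steps on Si(111) and Nb(011) have been observed to break into straight segments joined by sharp corners [1,2]. A continuum description of such steps must combine diffusion on the terrace with a line energy whose stiffness is negative for some orientations. The resulting free boundary problem is nonlocal, and it is usually replaced by a local equation for the step profile.

For an isotropic step near the meandering threshold of Bales and Zangwill [3], Bena, Misbah and Valance [4] obtained the Kuramoto–Sivashinsky (KS) equation. Saito and Uwaha [5] included weak anisotropy, and Danker *et al.* [6] treated anisotropic step trains without desorption. Khenner [7] allowed negative stiffness, added the corner energy of Refs. [8,9], and proposed a KS equation with further nonlinear terms. These derivations are formal. Those for a single step also expand in the slope, whereas facets have slopes of order one.

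The closest rigorous reduction known to us is that of Brauner, Hulshof and Lorenzi [10]. They derive the KS equation, at leading order and on finite intervals of slow time, from a weakly nonlinear isotropic Stefan problem. For the late stage, Emmott and Bray [11] and Watson *et al.* [12] formally derived equations of motion for the kinks of the convective Cahn–Hilliard equation.

Here we study the free boundary problem of Ref. [7] without truncating any nonlinearity. Section II derives the longwave equations (11) and (12). Section III proves well-posedness (Theorem 1) and the main result, an error bound of arbitrary order (Theorem 2). It then compares the outcome with Ref. [7]. Section IV treats large flux for all times (Theorem 3) and the motion of facets (Theorem 4).

## II. Problem formulation and the derivation of an evolution equation for arbitrary slopes

The adatom concentration on the lower terrace satisfies $D\nabla^2C-C/\tau=-f$ and tends to $\tau f$ far from the step. At the step it takes the Gibbs–Thomson value, and the normal velocity is $D\Omega\,\partial_nC$. The energy per unit length is $\beta_0\beta(\theta)+\delta\kappa^2/2$. Here $\delta>0$, $\theta$ is the orientation, $\kappa$ is the curvature, and $\beta$ is any smooth function. The stiffness is $\sigma=\beta+\beta''$, and $\sigma_0=\sigma(0)$. Ref. [7] takes $\beta=1+\alpha\cos4\theta$, so that $\sigma=1-15\alpha\cos4\theta$.

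Put $x_s=\sqrt{D\tau}$, $\ell=\sqrt{\delta/\beta_0}$, $d_0=\Omega\beta_0/k_B\bar T$, $f_{eq}=C_{eq}/\tau$, and
$$\epsilon=\frac{x_s}{\ell},\qquad p=\Big(\frac f{f_{eq}}-1\Big)\frac{\ell}{d_0}.$$
We measure length in units of $\ell$ and time in units of $\ell^2x_s/(D\Omega C_{eq}d_0)$, and write $C=\tau f-C_{eq}(d_0/\ell)u$. For an $L$-periodic step $z=h(x,t)$ with normal velocity $V$, the model is
$$\epsilon^2\nabla^2u=u\quad(z>h),\qquad u\to0\quad(z\to\infty),\qquad u=p-\mu,\quad V=-\epsilon\,\partial_nu\quad(z=h).\tag{1}$$
Here $q=h_x=\tan\theta$, $s$ is the arclength, $\kappa=-\theta_s$, and $\mu=\sigma\kappa-\kappa_{ss}-\kappa^3/2$. The chemical potential $\mu$ is the variational derivative of
$$E=\int_0^L\Big[W(q)+\tfrac12A(q)q_x^2\Big]dx,\qquad W=\frac{\beta(\theta)}{\cos\theta},\quad A=(1+q^2)^{-5/2}.\tag{2}$$
Explicitly,
$$\mu=Aq_{xxx}+2A'q_xq_{xx}+\tfrac12A''q_x^3-W''q_x,\qquad W''=\sigma\,(1+q^2)^{-3/2}.\tag{3}$$
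From now on $C$ and $c$ denote positive constants.

### A. The exact equation for the step

Let $y=(z-h)/\epsilon$ and $v(x,y)=u(x,z)$. The diffusion equation becomes $Pv=0$ in $y>0$, where $P=P_0+\epsilon P_1+\epsilon^2P_2$ and
$$P_0=1-(1+q^2)\partial_y^2,\qquad P_1=2q\,\partial_x\partial_y+q_x\partial_y,\qquad P_2=-\partial_x^2.$$
The associated bilinear form is
$$\mathfrak a_q(v,w)=\iint\big[(\epsilon v_x-qv_y)(\epsilon w_x-qw_y)+v_yw_y+vw\big]\,dx\,dy.$$
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing over a period. Green's formula is
$$\mathfrak a_q(v,w)=\iint w\,Pv+\big\langle\epsilon qv_x-(1+q^2)v_y,\;w\big\rangle\big|_{y=0}.\tag{4}$$
The boundary flux in (4) equals $-\epsilon\sqrt{1+q^2}\,\partial_nu$.

Let $\mathcal E_qg$ minimize $\mathfrak a_q(v,v)$ among functions with trace $g$, and define $G(q)$ by $\langle G(q)g,\psi\rangle=\mathfrak a_q(\mathcal E_qg,\mathcal E_q\psi)$. Then (1) is the equation
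$$h_t=G(h_x)(p-\mu).\tag{5}$$

Let $\|\cdot\|_m$ be the periodic $H^m$ norm, and put
$$J=(1-\epsilon^2\partial_x^2)^{1/2},\qquad |g|_\pm=\|J^{\pm1/2}g\|_0.$$
These norms make the estimates uniform in $\epsilon$.

**Lemma 1.** *The operator $G(q)$ is symmetric, and*
$$\langle Gg,g\rangle\ge c|g|_+^2,\qquad |Gg|_-\le C|g|_+.$$
*Both $G(q)$ and $\mathcal E_q$ are smooth functions of $q\in L^\infty$ in these norms, with $\mathfrak a_0^{1/2}$ as the bulk norm. The constants, and the bounds on each derivative, depend only on $\|q\|_\infty$ and not on $\epsilon$ or $L$. Moreover,*
$$G(0)=J,\qquad G'(0)[h_x]\,1=\epsilon^{-1}(J-1)h.\tag{6}$$

*Proof.* We have $\mathcal E_0g=e^{-yJ}g$, so the minimum of $\mathfrak a_0$ for a given trace is $|g|_+^2$. The form $\mathfrak a_q$ is equivalent to $\mathfrak a_0$, with constants depending only on $\|q\|_\infty$. It is also a quadratic polynomial in $q$ whose coefficients are bounded with respect to $\mathfrak a_0$. The Lax–Milgram lemma and the smoothness of operator inversion give the bounds.

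For (6), differentiate $\mathfrak a_q(v,w)$ at $q=0$ with $v=e^{-y}$ and $w=e^{-yJ}\psi$. The variations of $v$ and $w$ have zero trace and do not contribute. The result is $\epsilon\langle h_x,(1+J)^{-1}\psi_x\rangle=\epsilon^{-1}\langle(J-1)h,\psi\rangle$. ∎

### B. The longwave expansion

We use a boundary layer expansion of the kind used to derive impedance boundary conditions [13]. Set $v_0=ge^{-y\cos\theta}$ and $v_{-1}=0$, and solve
$$P_0v_j=-P_1v_{j-1}-P_2v_{j-2},\qquad v_j|_{y=0}=0\qquad(j\ge1).$$
Each decaying solution $v_j$ is $e^{-y\cos\theta}$ times a polynomial in $y$. Its coefficients contain at most $j$ derivatives of $g$ and $q$. For $N\ge1$, the flux in (4) of $v^N=\sum_{j\le N}\epsilon^jv_j$ defines a differential operator
$$G^N=\sqrt{1+q^2}\,\sum_{j=0}^N\epsilon^j\Lambda_j.$$

**Lemma 2.** *Let $\epsilon\le1$, $0<a\le1$ and $q=a\eta_x$, where $\|\eta_x\|_{C^{N+2}}\le R$. Then, with $C=C(N,R,L)$,*
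$$|(G-G^N)g|_-\le C\epsilon^{N+1}\|g\|_{N+2}.\tag{7}$$
*If $N$ is odd, then also*
$$|(G-G^N)1|_-\le Ca(a+\epsilon)\epsilon^{N+1}.\tag{8}$$

*Proof.* Apply (4) to $v^N$ and $w=\mathcal E_q\psi$. Since $v^N-\mathcal E_qg$ has zero trace,
$$\langle(G-G^N)g,\psi\rangle=\epsilon^{N+1}\iint(P_1v_N+P_2v_{N-1}+\epsilon P_2v_N)\,\mathcal E_q\psi.$$
This gives (7).

Now take $g=1$ and regard both sides as functions of $a$. They vanish at $a=0$. By Lemma 1, their first two derivatives are $O(\epsilon^{N+1}|\psi|_+)$. Thus the linearization of $G^N1$ at $a=0$ is the degree $N$ Taylor polynomial in $\epsilon$ of the expression in (6). The symbol $\epsilon^{-1}(\sqrt{1+\epsilon^2k^2}-1)$ is odd in $\epsilon$. For odd $N$ its Taylor remainder is therefore at most $C\epsilon^{N+2}|k|^{N+3}$. Taylor's formula in $a$ gives (8). ∎

The extra factor $a+\epsilon$ in (8) is what allows $p$ to be as large as $1/\epsilon$.

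The operators $\Lambda_j$ are most easily computed in normal coordinates. For a fixed smooth step, that expansion, cut off away from the step, satisfies (7) by the same argument. It therefore has the same coefficients. Let $\epsilon r$ be the distance from the step, and write $u=e^{-r}U(s,r)$. Then
$$U_{rr}-2U_r+\frac{\epsilon\kappa}{1+\epsilon r\kappa}(U_r-U)+\epsilon^2\Big(\frac{1}{1+\epsilon r\kappa}\partial_s\Big)^2U=0.$$
At order one, $U_0=g$ and $\Lambda_0=1$. At order $\epsilon^j$ we obtain an equation $U_j''-2U_j'=R_j$ for a polynomial $U_j$ with $U_j(0)=0$. Hence $\Lambda_jg=-U_j'(0)=\int_0^\infty e^{-2r}R_j\,dr$. The first three orders are
$$\begin{aligned}
R_1&=\kappa g,\qquad U_1=-\tfrac12\kappa gr,\\
R_2&=\tfrac12\kappa^2g(1-3r)-g_{ss},\qquad U_2=\tfrac18\kappa^2g(3r^2+r)+\tfrac12g_{ss}r,\\
R_3&=\tfrac18\kappa^3g(15r^2-9r-1)+\kappa g_{ss}(3r-\tfrac12)+2r\kappa_sg_s+\tfrac12r\kappa_{ss}g.
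\end{aligned}\tag{9}$$
Integration gives
$$\Lambda_1=\frac\kappa2,\qquad\Lambda_2=-\frac{\kappa^2}8-\frac12\partial_s^2,\qquad\Lambda_3=\frac{\kappa^3+\kappa_{ss}}8+\frac12\partial_s\kappa\,\partial_s.\tag{10}$$

We call $h_t=G^N(h_x)(p-\mu)$ the *longwave equation of order $N$*. For $N=1$ it is
$$\boxed{\,V=\Big(1+\frac{\epsilon\kappa}2\Big)\Big(p-\sigma(\theta)\kappa+\kappa_{ss}+\frac{\kappa^3}2\Big)\,}\tag{11}$$
and for $N=3$ it is
$$V=\Big[1+\frac{\epsilon\kappa}2-\frac{\epsilon^2\kappa^2}8+\frac{\epsilon^3(\kappa^3+\kappa_{ss})}8\Big](p-\mu)+\frac{\epsilon^2}2\big[(1-\epsilon\kappa)\mu_s\big]_s.\tag{12}$$
The same equations apply to isotropic, weakly anisotropic and strongly anisotropic steps. At $\epsilon=0$ they reduce to the local law of Ref. [8]. The last term of (12) acts as diffusion along the step, although it comes from diffusion on the terrace.

## III. Analysis of the evolution equation and of its accuracy

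Fix $M\ge1$ and write $h=pt+a\eta$, where
$$0<a\le1,\qquad0<\epsilon\le M,\qquad(a+\epsilon)|p|\le M.\tag{13}$$
The choice $a=1$, $p=O(1)$ is the faceting regime. The choice $a=\epsilon$, $p=O(1/\epsilon)$ is the scaling of Ref. [7]. All intermediate scalings are included. In this section constants may depend on $\beta$, $L$ and $M$, but not on $(\epsilon,a,p)$.

With $q=a\eta_x$, Eq. (5) becomes
$$\eta_t=\mathcal N(\eta):=F(\eta)-G(q)\big[A(q)\eta_{xxxx}+B(\eta)\big],\tag{14}$$
where
$$F=\frac pa\big(G(q)1-1\big),\qquad B=aA'(\eta_{xx}^2)_x+\tfrac12a^2A''\eta_{xx}^3-W''\eta_{xx}.$$

### A. Well-posedness

Let $L^m_\pm$ be the space of functions on $(0,T)$ with $|\cdot|_\pm\in L^m(0,T)$. Let $X=X_T$ consist of those $\eta\in C([0,T];H^2)$ for which
$$\|\eta\|_X=\sup_t\|\eta\|_2+\|\eta_{xxxx}\|_{L^2_+}+\|\eta_t\|_{L^2_-}<\infty.$$
Working at the level of the energy means that Lemma 1 is all we need to know about $G$.

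**Lemma 3.** *For each $R$ there are $T_0$ and $C$ with the following property. If $T\le T_0$, $\|\eta(0)\|_2\le R$ and $\|\rho\|_{L^2_-}\le1$, then $\eta_t=\mathcal N(\eta)+\rho$ has a unique solution in $X_T$, and $\|\eta\|_X\le C$. Two such solutions satisfy*
$$\|\eta-\tilde\eta\|_X\le C\big(\|\eta(0)-\tilde\eta(0)\|_2+\|\rho-\tilde\rho\|_{L^2_-}\big).$$

*Proof.* Take $T\le1$.

*Lower order terms.* The norm $|g|_+$ is uniformly equivalent to $\|g\|_0+\epsilon^{1/2}\|g\|_{1/2}$. Functions in $H^{3/4}$ are multipliers of both $L^2$ and $H^{1/2}$, so
$$|\phi g|_+\le C\|\phi\|_{3/4}|g|_+.\tag{15}$$
The $X$ norm controls $\eta_{xx}$ in $L^\infty L^2\cap L^2H^2$ and $\epsilon^{1/2}\eta_{xx}$ in $L^2H^{5/2}$. Interpolation gives
$$\|\eta_{xx}\|_{L^8L^\infty}+\|\eta_{xx}\|_{L^{10}_+}+\|\eta_{xxx}\|_{L^{10/3}_+}\le C\|\eta\|_X.\tag{16}$$
We also have $\|\eta(t)-\eta(0)\|_{-1/2}\le CT^{1/2}\|\eta\|_X$. Interpolation with $H^2$ gives
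$$\sup_t\|\eta(t)-\eta(0)\|_{7/4}\le CT^{1/20}\|\eta\|_X.\tag{17}$$

Use (15), (16) and the product inequality $\|g_1g_2\|_m\le C(\|g_1\|_\infty\|g_2\|_m+\|g_1\|_m\|g_2\|_\infty)$. The quadratic term of $B$ is then bounded in $L^{40/17}_+$, since $\frac18+\frac3{10}=\frac{17}{40}$. The cubic and linear terms have better integrability in time. The same bounds apply to differences. Thus on the ball $\|\eta\|_X\le K$, the map $B:X\to L^2_+$ has Lipschitz constant $C(K)T^{3/40}$.

By Lemma 1, the derivative of $F$ in a direction $w$ is
$$p\,G'(q)[w_x]1=p\,\epsilon^{-1}(J-1)w+O\big(a|p|\,\|\eta_x\|_\infty\|w_x\|_\infty\big)$$
in the norm $|\cdot|_-$. The symbol of $\epsilon^{-1}(J-1)$ is at most $\epsilon k^2/2$. By (13), $F:X\to L^2_-$ therefore has Lipschitz constant $C(K)T^{1/2}$. Both $B$ and $F$ vanish at $\eta=0$.

*The linear problem.* Let $\bar q$ be the Fourier truncation of $q(0)$ to frequencies at most $\nu$. Then $\|\bar q\|_1\le R$ and $\|\bar q-q(0)\|_{3/4}\le R\nu^{-1/4}$. Put
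$$\bar G=G(\bar q),\qquad\bar A=A(\bar q),\qquad\mathcal Lw=(\bar Aw_{xx})_{xx}+w.$$
Solve $w_t+\bar G\mathcal Lw=g$ by Galerkin's method in the eigenfunctions of $\mathcal L$. Testing with $\mathcal Lw$ gives
$$\frac d{dt}\langle\mathcal Lw,w\rangle+c|\mathcal Lw|_+^2\le C|g|_-^2,$$
with constants depending on $R$ but not on $\nu$. This yields a unique solution. It lies in $X$, because $\mathcal L$ is elliptic with smooth coefficients and $L^2H^{9/2}\cap H^1H^{-1/2}\subset C([0,T];H^2)$.

By (16),
$$\|\mathcal Lw-\bar Aw_{xxxx}\|_{L^2_+}\le C(R,\nu)T^{1/5}\|w\|_X.$$
Apply (15) with $\phi=1/\bar A$, and use the equation to bound $w_t$. For $T\le T(R,\nu)$ we obtain
$$\|w\|_X\le C_0(R)\big(\|w(0)\|_2+\|g\|_{L^2_-}\big).\tag{18}$$

*Contraction.* Write the equation as $\eta_t+\bar G\mathcal L\eta=\Phi(\eta)+\rho$, where
$$\Phi=F-G(q)B+\bar G(\mathcal L\eta-\bar A\eta_{xxxx})+\big[\bar G\bar A-G(q)A(q)\big]\eta_{xxxx}.$$
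By Lemma 1 and (15), the operator $G(q)A(q)$ is Lipschitz in $q$ for the $H^{3/4}$ norm, on bounded subsets of $H^1$. Let $\eta$ and $\tilde\eta$ lie in the ball of radius $K$, and let $\eta$ have the prescribed initial value. Then (17) gives
$$\|\Phi(\eta)\|_{L^2_-}\le\vartheta K,\qquad
\|\Phi(\eta)-\Phi(\tilde\eta)\|_{L^2_-}\le\vartheta\|\eta-\tilde\eta\|_X+C(K)\|\eta(0)-\tilde\eta(0)\|_2,$$
where $\vartheta=C(K)\nu^{-1/4}+C(K,\nu)T^{1/20}$.

Choose $K=2C_0(R+1)$. Then take $\nu$ large and $T$ small, so that $C_0\vartheta\le1/2$. Existence and the Lipschitz bound follow from (18) and the contraction principle. The same difference estimate, with a larger $K$ and on shorter intervals, gives uniqueness in all of $X$. ∎

**Theorem 1.** *For every $\epsilon>0$, $p\in\mathbb R$ and $h(0)\in H^2$, problem (1) has a unique maximal solution that belongs to $X_T$ on compact time intervals. It can cease to exist only if the slope becomes unbounded.*

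*Proof.* Apply Lemma 3 with $a=1$ and $M$ large. The chain rule for $E$ extends to $X$ by Fourier truncation, so
$$\frac{dE}{dt}=\langle\mu,G(p-\mu)\rangle\le-\tfrac12\langle G\mu,\mu\rangle+\tfrac12p^2\langle G1,1\rangle.\tag{19}$$
If the slope stays bounded, then (2) and (19) bound $\|h_{xx}\|_0$ on finite intervals. Adding a constant to $h$ does not change the equation. Lemma 3 can therefore be restarted with a fixed time step. ∎

Lemma 3 also gives a stability estimate on long intervals. Let $\tilde\eta\in X_T$ satisfy $\sup_t\|\tilde\eta_{xx}\|_0\le R$, and put
$$d=\|\eta(0)-\tilde\eta(0)\|_2+\sup_t|\tilde\eta_t-\mathcal N(\tilde\eta)|_-.$$
Apply the lemma on successive intervals of fixed length, subtracting the mean of $\tilde\eta$ each time. We find $C=C(R)$ such that, whenever $Ce^{CT}d\le1$, the exact solution exists on $[0,T]$ and
$$\sup_{t\le T}\|\eta-\tilde\eta\|_2\le Ce^{CT}d.\tag{20}$$

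### B. The error bound

**Theorem 2.** *Let $N$ be odd and assume (13). Let $\tilde h=pt+a\tilde\eta$ satisfy, on $[0,T]$,*
$$\tilde h_t=G^N(\tilde h_x)\big(p-\mu(\tilde h)\big)+a\rho,\qquad\sup_t\|\tilde\eta_x\|_{N+6}\le R.$$
*Put $d=\epsilon^{N+1}+\|\eta(0)-\tilde\eta(0)\|_2+\sup_t\|\rho\|_0$. There is $C=C(\beta,L,M,N,R)$ such that, if $Ce^{CT}d\le1$, the solution $h=pt+a\eta$ of (1) exists on $[0,T]$ and*
$$\sup_{t\le T}\|h-\tilde h\|_2\le a\,Ce^{CT}d.\tag{21}$$

*Proof.* By (3), $\|\mu(\tilde h)/a\|_{N+2}\le C$. Lemma 2 and (13) give
$$|\tilde\eta_t-\mathcal N(\tilde\eta)|_-\le\|\rho\|_0+C|p|(a+\epsilon)\epsilon^{N+1}+C\epsilon^{N+1}\le Cd.$$
Now apply (20). ∎

Thus (11) has relative error $O(\epsilon^2)$ and (12) has relative error $O(\epsilon^4)$, throughout the range (13). The bound controls position and slope in the maximum norm, and curvature in $L^2$.

The required $\tilde h$ exists for smooth initial data. Written for $\eta$, Eq. (11) is a quasilinear fourth-order equation, parabolic when $\epsilon\kappa>-2$. Its coefficients are smooth in $(\epsilon,a,\epsilon p,ap)$, including at $\epsilon=0$ and $a=0$. Standard parabolic theory gives uniformly smooth solutions for nearby parameters, on any interval on which the limiting solution is smooth.

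For $N\ge3$, the equation for $\eta$ differs from this one by $\epsilon^2$ times a differential expression with uniformly bounded coefficients. This is because $\Lambda_21=O(a^2)$ and $\Lambda_j1=O(a)$ for $j\ge3$. Adding $(N-1)/2$ correctors, each solving the linearization of (11) with a known source, gives $\rho=O(\epsilon^{N+1})$. The higher truncations need not themselves be well posed.

### C. Linear stability and the small-slope limit

By (6), a perturbation $e^{ikx}$ of the straight step grows at the exact rate
$$\omega=k^2J_k\Big[\frac{\epsilon p}{J_k(1+J_k)}-\sigma_0-k^2\Big],\qquad J_k=\sqrt{1+\epsilon^2k^2}.\tag{22}$$
This is the Bales–Zangwill relation with the corner term added. For $p\ge0$ the bracket decreases with $|k|$, so some wavenumber is unstable exactly when $\epsilon p>2\sigma_0$. This confirms the critical flux of Ref. [7] for growing steps.

To compare the evolution equations, take $\beta=1+\alpha\cos4\theta$, $a=\epsilon$ and $p=b/\epsilon$, with $b$ fixed. Put $\mu_0=\eta_{xxxx}-\sigma_0\eta_{xx}$. Equations (3) and (10) give
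$$\begin{aligned}
\mu/\epsilon&=\mu_0-\epsilon^2\mu_2+O(\epsilon^4),\\
\mu_2&=\tfrac52\big(\eta_x^2\eta_{xxxx}+4\eta_x\eta_{xx}\eta_{xxx}+\eta_{xx}^3\big)+\big(120\alpha-\tfrac32\sigma_0\big)\eta_x^2\eta_{xx},\\
G^3&=1+\tfrac12\epsilon^2(\eta_x^2-\eta_{xx}-\partial_x^2)+O(\epsilon^4),\\
G^31&=1+\tfrac12\epsilon^2(\eta_x^2-\eta_{xx})+\tfrac18\epsilon^4\big(4\eta_x^2\eta_{xx}-\eta_x^4-\eta_{xx}^2-\eta_{xxxx}\big)+O(\epsilon^6).
\end{aligned}$$
Hence $\eta_t=\mathcal K_0+\epsilon^2\mathcal K_2+O(\epsilon^4)$, where
$$\mathcal K_0=\big(\sigma_0-\tfrac b2\big)\eta_{xx}-\eta_{xxxx}+\tfrac b2\eta_x^2,$$
$$\mathcal K_2=\tfrac b8\big(4\eta_x^2\eta_{xx}-\eta_x^4-\eta_{xx}^2-\eta_{xxxx}\big)+\tfrac12\big(\partial_x^2+\eta_{xx}-\eta_x^2\big)\mu_0+\mu_2.\tag{23}$$

Let $\gamma=\Omega C_{eq}d_0/x_s$. The height, coordinate and time of Ref. [7] are $\eta$, $x/\epsilon$ and $t/(\gamma\epsilon^2)$. Its parameters are $m_1=-\gamma b/2$, $m_2=-\gamma\sigma_0$ and $m_3=\gamma/\epsilon^2$. Equation (11) of that paper is therefore $\eta_t=\mathcal K_0+\epsilon^2\mathcal K_2^*$, where
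$$\mathcal K_2^*=\big(\pm\tfrac{\sigma_0}2-\tfrac b4\big)\eta_x^2\eta_{xx}-\tfrac{3b}4\eta_x^4\pm\sigma_0\eta_x\eta_{xxx},\tag{24}$$
with the upper signs for $\alpha>1/15$.

**Corollary.** *Fix $T>0$ and smooth initial data on which $\mathcal K_2\not\equiv\mathcal K_2^*$. As $\epsilon\to0$, the distance in $C([0,T];H^2)$ between $\eta$ and the solution of the equation of Ref. [7] is at least $c\epsilon^2$. That equation thus has no higher order of accuracy than the KS equation alone.*

*Proof.* Let $\eta_0$ solve $\partial_t\eta_0=\mathcal K_0(\eta_0)$ with the given data. Let $\eta_2$ solve
$$\partial_t\eta_2=\mathcal K_0'(\eta_0)\eta_2+\mathcal K_2(\eta_0),\qquad\eta_2(0)=0.$$
Theorem 2 with $N=3$ gives $\eta=\eta_0+\epsilon^2\eta_2+O(\epsilon^4)$. The equation of Ref. [7] is a regular semilinear perturbation of the KS equation. Its solution is $\eta_0+\epsilon^2\eta_2^*+O(\epsilon^4)$, where $\eta_2^*$ is defined in the same way from $\mathcal K_2^*$. At $t=0$ we have $\partial_t(\eta_2-\eta_2^*)=\mathcal K_2-\mathcal K_2^*\not\equiv0$. ∎

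Such data exist for all $\alpha$ and $b$. For $\eta=r\cos kx$, the value of $\mathcal K_2-\mathcal K_2^*$ at $x=0$ is a cubic in $r$ with leading coefficient $-5k^6/2$.

Two of the differences have a direct meaning.

1. A tilted straight step has vertical speed $p\sqrt{1+q^2}$. This forces the coefficient of $\eta_x^4$ to be $-b/8$, as in (23).
2. The total coefficient of $\eta_x^2\eta_{xx}$ in (23) is $b/2+135\alpha-1$. For $\alpha>1/15$ and $b\ge0$ it is positive, so it opposes further steepening. In (24) it is negative.

## IV. Long-time dynamics

Both results of this section concern the unreduced problem (1).

### A. Flux is far from equilibrium

**Theorem 3.** *There is $R_*=R_*(\beta,L,M)$ with the following property. For each $R$ there are $p_0$ and $t_0$ such that, if*
$$|p|\ge p_0,\qquad\epsilon|p|\le M,\qquad\|h_{xx}(0)\|_0\le R/|p|,$$
*then the solution exists for all time. It satisfies $\|h_{xx}(t)\|_0\le C(R)/|p|$ for all $t$, and $\|h_{xx}(t)\|_0\le R_*/|p|$ for $t\ge t_0$.*

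In the scaling of Ref. [7] with $f\neq f_{eq}$, the slope is therefore $O(\epsilon)$ forever. For fixed $\beta$ and $L$ and small $\epsilon$, the step never reaches the orientations of its equilibrium facets.

*Proof.* We transfer an absorbing ball from the limit equation to the full problem, as Schneider [14] did for Ginzburg–Landau approximations. Take $a=1/|p|$, so that (13) holds with $M+1$ in place of $M$. Consider
$$\tilde\eta_t=(\sigma_0-\epsilon p/2)\tilde\eta_{xx}-\tilde\eta_{xxxx}+\tfrac12\operatorname{sgn}(p)\,\tilde\eta_x^2.\tag{25}$$
By Lemma 2 with $N=1$, a smooth solution of (25) satisfies (14) up to $O(1/|p|)$.

We use the dissipativity of the KS equation [15,16], together with parabolic smoothing, in the following form. There is $R_0$ such that for each $R'$ there are $R''$ and $T_1$ for which $\|\tilde\eta_{xx}(0)\|_0\le R'$ implies
$$\|\tilde\eta_{xx}(t)\|_0\le R''\quad(t\ge0),\qquad\|\tilde\eta_{xx}(t)\|_0\le R_0\quad(t\ge T_1).$$
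These bounds are uniform when the coefficient of $\tilde\eta_{xx}$ lies in a bounded set.

Put $R_*=R_0+1$. We may assume $R\ge R_*$ and that $\eta(0)$ has mean zero. By Lemma 3 there is $t_1\le T_0$ with $\|\eta(t_1)\|_4\le R'(R)$. Start (25) at time $t_1$ from the truncation of $\eta(t_1)$ to frequencies at most $\nu$. Let $t_0=T_0+T_1$.

The constant in (20) depends on $R''$ but not on $\nu$. Hence, on $[t_1,2t_0]$,
$$\|\eta-\tilde\eta\|_2\le C(R)\big(\nu^{-2}+C(R,\nu)/|p|\big).$$
Choose $\nu$, and then $p_0$, so that the right side is at most $1$. Then $\|\eta_{xx}\|_0\le R_*\le R$ on $[t_0,2t_0]$. Restart at $t_0$ and repeat. ∎

### B. Flux is close to equilibrium

Now fix any $\epsilon>0$; it need not be small. Assume that $W$ is even and has exactly two global minima $\pm q_0=\pm\tan\theta_0$, with $W''(q_0)>0$.

This holds for $\beta=1+\alpha\cos4\theta$ with $\alpha>1/15$. Indeed,
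$$W=\frac{1+\alpha}{\cos\theta}-8\alpha\cos\theta+8\alpha\cos^3\theta$$
is strictly convex in $\cos\theta$, diverges as $\cos\theta\to0$, and has derivative $15\alpha-1>0$ at $\cos\theta=1$.

Subtract a constant from $W$ so that $\min W=0$. The slope of an equilibrium corner is $\pm Q(x)$, where $Q$ is the odd increasing solution of $A(Q)Q'^2=2W(Q)$. It tends to $\pm q_0$ exponentially.

Consider a periodic sawtooth with $2n$ facets. Facet $j$ lies on the line $z=(-1)^jq_0x+\zeta_j$. Its right endpoint and horizontal length are
$$x_j=\frac{(-1)^j(\zeta_{j+1}-\zeta_j)}{2q_0},\qquad l_j=x_j-x_{j-1}.\tag{26}$$
The even lengths sum to $L/2$, and so do the odd lengths. We take all lengths between $c_1\lambda$ and $\lambda/c_1$, where $c_1$ is fixed and $\lambda$ is large.

Write $\mathfrak e$ for any quantity that is $O(e^{-c\lambda})$. Let $Q_\lambda$ be an odd monotone modification of $Q$ that equals $\pm q_0$ for $|x|\ge c_1\lambda/3$ and differs from $Q$ by $\mathfrak e$ in each Sobolev norm. Round each corner of the sawtooth by giving it the slope $\pm Q_\lambda(x-x_j)$. Call the result $H(\zeta)$.

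We shall show that the lengths obey
$$\boxed{\,\frac{dl_j}{dt}=(-1)^j\,\Gamma\Big(\frac1{l_{j-1}}-\frac1{l_{j+1}}\Big),\qquad\Gamma=\frac{p\,\xi}{2\sin\theta_0}\,}\tag{27}$$
where $\xi=\xi(\epsilon,\beta)>0$ is defined in Lemma 4 below. This system has the form found in Refs. [11,12] for the convective Cahn–Hilliard equation. The new points are its proof, its validity for the nonlocal step model at finite slopes, and its coefficient.

**Theorem 4.** *Let $\hat l$ be a positive solution of (27) with $p=1$ on $[0,\Theta]$, with equal even and odd sums. Choose $c_1$ so that $2c_1\le\hat l_j\le1/(2c_1)$. There are $k_0$, $\lambda_0$ and $C$ such that the following holds. Suppose that*
$$\lambda\ge\lambda_0,\qquad e^{-\sqrt\lambda}\le p\le\lambda^{-k_0},\qquad\|h(0)-H(\zeta^0)\|_2\le\lambda^{-k_0},$$
*where $\zeta^0$ has the lengths $\lambda\hat l_j(0)$. Then the solution of (1) exists for $t\le\Theta\lambda^2/p$. On this interval there is a path $\zeta(t)$, with lengths $l_j(t)$, such that*
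$$\Big\|h-\frac{pt}{\cos\theta_0}-H(\zeta(t))\Big\|_2\le\lambda^{-k_0/4},\qquad\big|l_j(t)-\lambda\hat l_j(pt/\lambda^2)\big|\le C.$$

The proof follows the slow manifold approach of Carr and Pego [17]. The tangent vectors are $\varphi_j=\partial H/\partial\zeta_j$. The function $\varphi_j$ equals $1$ on the straight part of facet $j$ and $0$ on the other straight parts. Near the two ends of the facet it equals
$$\tfrac12\big(1+Q_\lambda(x-x_{j-1})/q_0\big)\qquad\text{and}\qquad\tfrac12\big(1-Q_\lambda(x-x_j)/q_0\big).$$
Thus $\sum_j\varphi_j=1$ and $\int\varphi_j=l_j$. Put
$$S=G(H_x)^{-1},\qquad\psi_j=S\varphi_j,\qquad\mathcal M_{jk}=\langle\varphi_k,\psi_j\rangle.$$

**Lemma 4.** *There is $\xi>0$, depending only on $\epsilon$ and $\beta$, such that*
$$\mathcal M_{jk}=l_j\cos\theta_0\,\delta_{jk}+O(1),\qquad\langle1,\psi_j\rangle=(l_j+\xi)\cos\theta_0+\mathfrak e.\tag{28}$$

*Proof.* For $\chi=1$ or $\chi=\varphi_j$, the function $S\chi$ is the trace of the solution of $Pv=0$ with boundary flux $\chi$. On the straight parts, $\chi\cos\theta_0\,e^{-y\cos\theta_0}$ solves this problem exactly. Its defect is a sum of corner terms, each bounded by $Ce^{-c|x-x_j|-cy}$.

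Conjugating $\mathfrak a_q$ by the weight $e^{c'\operatorname{dist}(x,x_j)}$ changes it by $O(c')$, so it remains coercive for small $c'$. The correction due to each corner is therefore bounded in an exponentially weighted energy norm. Its trace is $O(1)$ in $L^1$. This proves the first formula.

For $\chi=1$, make the same construction on the whole line, for an isolated corner with slope $\pm Q$. Denote the resulting trace by $\cos\theta_0(1+g_\pm)$. The functions $g_\pm$ are even and decay exponentially in the weighted $L^2$ sense. Cutting off these corner corrections leaves a defect $\mathfrak e$. Hence
$$S1=\cos\theta_0\Big[1+\sum_jg_\pm(x-x_j)\Big]+\mathfrak e\quad\text{in }L^1.$$
Each facet ends at one hill and one valley, and $\varphi_j-\frac12$ is locally odd about each end. The second formula follows, with
$$\xi=\frac12\int_{\mathbb R}(g_++g_-)\,dx.\tag{29}$$

To prove that $\xi>0$, take $n=1$ and $l_1=l_2$. Then $\langle1,S1\rangle=(L+2\xi)\cos\theta_0+\mathfrak e$. We also have the variational formula
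$$\langle1,S1\rangle=\max_u\Big\{2\int_0^Lu(x,H(x))\,dx-\iint_{z>H}\big(\epsilon|\nabla u|^2+\epsilon^{-1}u^2\big)\Big\}.$$
Since $H(x+L/2)=\text{const}-H(x)$, the maximum for the region $z<H$ has the same value. Add the two problems and restrict to functions with the same trace on both sides. The restricted maximizer is a single layer potential, and so
$$\langle1,S1\rangle\ge\frac1{\pi\epsilon}\int_0^L\!\!\int_{\mathbb R}K_0\Big(\frac{\mathcal D(x,x')}\epsilon\Big)dx'\,dx.$$
Here $K_0$ is the modified Bessel function and $\mathcal D$ is the distance between the two points of the step.

Because $|H_x|\le q_0$, we have $\mathcal D\le|x-x'|/\cos\theta_0$. If equality held everywhere, the right side would be $L\cos\theta_0$. The inequality is strict near a corner, uniformly in $\lambda$, and $K_0$ is strictly decreasing. Thus $\langle1,S1\rangle\ge L\cos\theta_0+c$. Letting $\lambda\to\infty$ gives $\xi>0$. ∎

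*Proof of Theorem 4.* Write $X\preceq Y$ if $X\le\lambda^CY$, with $C$ independent of $\lambda$, $p$ and $k_0$. The energy $E(H)$ does not depend on $\zeta$. Since $Q$ is an equilibrium, $\mu(H)=\mathfrak e$ and $E''(H)\varphi_j=\mathfrak e$ in $L^2$.

*Coercivity.* We first show that
$$\|w\|_2^2\preceq\langle E''(H)w,w\rangle\quad\text{if }\langle w,\psi_j\rangle=0\text{ for all }j.\tag{30}$$
The right side is a Sturm–Liouville form in $w_x$. For an isolated corner, this form has the positive zero mode $Q'$, and its essential spectrum starts at $W''(q_0)>0$. It is therefore coercive in $H^1$ on the orthogonal complement of $Q'$.

Localize with a quadratic partition of unity whose gradients are $O(1/\lambda)$. The error is $O(\lambda^{-2})$. We obtain uniform coercivity on the complement of the functions $e_j=Q_\lambda'(x-x_j)$. Write $w_x=\sum_jb_je_j+w^\perp$, with $w^\perp$ in that complement. Then
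$$\langle E''(H)w,w\rangle\ge c\|w^\perp\|_1^2-\mathfrak e\|w\|_2^2.$$

Since $\int w_x=0$, we have $|\sum_jb_j|\preceq\|w^\perp\|_0$. The functions $\partial_x\varphi_j=(e_{j-1}-e_j)/2q_0$ span all combinations with $\sum_jb_j=0$, and constants lie in the span of the $\varphi_j$. By Poincaré's inequality, the $H^2$ distance from $w$ to that span is $\preceq\|w^\perp\|_1$.

By (28), the projection onto that span along $\{w:\langle w,\psi_j\rangle=0\text{ for all }j\}$ has norm $\preceq1$. Hence $\|w\|_2\preceq\|w^\perp\|_1$, which proves (30).

*Energy estimate.* For large $k_0$, Eq. (28) and the implicit function theorem give a decomposition
$$h=\frac{pt}{\cos\theta_0}+H(\zeta(t))+w,\qquad\langle w,\psi_j\rangle=0.$$
Initially $\|w\|_2+|\zeta-\zeta^0|\preceq\lambda^{-k_0}$. Work up to the first time $t\le\Theta\lambda^2/p$ at which $\|w\|_2=\lambda^{-k_0/4}$ or a length leaves $(c_1\lambda,\lambda/c_1)$. Until then the slope is bounded, so Theorem 1 continues the solution.

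The second and third derivatives of $E$ on $H^2$ are bounded near $H$, uniformly in $\lambda$. Taylor's formula and (30) give
$$\|w\|_2^2\preceq E(h)-E(H)+\mathfrak e,\qquad\|w\|_2^2\preceq\langle\mu,w\rangle+\mathfrak e.$$
The second inequality implies
$$\|w\|_2\preceq|\mu|_++\mathfrak e.\tag{31}$$
Integrate (19) and use $p^2\langle G1,1\rangle\,t\preceq p$. The first inequality then gives
$$\|w(t)\|_2^2+\int_0^t|\mu|_+^2\,dt'\preceq\lambda^{-k_0}.\tag{32}$$
For large $k_0$, the norm $\|w\|_2$ therefore cannot reach $\lambda^{-k_0/4}$.

*Motion of the facets.* Differentiating $\langle w,\psi_j\rangle=0$ gives, for almost every $t$,
$$\sum_k\big(\mathcal M_{jk}-\langle w,\partial_{\zeta_k}\psi_j\rangle\big)\dot\zeta_k=\langle p-\mu,G(h_x)\psi_j\rangle-\frac p{\cos\theta_0}\langle1,\psi_j\rangle.$$
Lemma 1 gives $|\psi_j|_++|\partial_\zeta\psi_j|_+\preceq1$, so $|\dot\zeta|\preceq p+|\mu|_+$. It also gives $|G(h_x)\psi_j-\varphi_j|_-\preceq\|w\|_2$. Since $E''(H)\varphi_j=\mathfrak e$, we have $|\langle\mu,\varphi_j\rangle|\preceq\|w\|_2^2+\mathfrak e$. Using (28) and (31), we obtain
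$$\sum_k\mathcal M_{jk}\dot\zeta_k=pl_j-p(l_j+\xi)+Z_j,\qquad|Z_j|\preceq p^2+|\mu|_+^2+\mathfrak e.$$
By (32) and the bounds on $p$, we have $\int|Z_j|\,dt\le1$ for large $k_0$ and $\lambda$. Inverting $\mathcal M$ gives
$$\dot\zeta_j=-\frac{p\,\xi}{l_j\cos\theta_0}+O\big(p\lambda^{-2}+\lambda^{-1}|Z|\big).$$

By (26), the lengths satisfy the integrated form of (27) with error $O(1)$. The right side of (27) has Lipschitz constant $Cp/\lambda^2$ in the range considered. Gronwall's inequality gives $|l_j-\lambda\hat l_j|\le C$. The lengths therefore stay in that range until $t=\Theta\lambda^2/p$. ∎

Finally, (27) has no stable pattern with more than one hill.

**Proposition.** *For $n\ge2$ and almost all initial lengths, the shortest facet in (27) shrinks to zero in finite time.*

*Proof.* Let $Y_j=1/(l_jl_{j+1})$ and $I=\sum_j(-1)^jY_j$. Equation (27) gives $\dot Y_j=(-1)^j\Gamma Y_j(2Y_j-Y_{j-1}-Y_{j+1})$. Summation by parts and the Cauchy–Schwarz inequality give
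$$\dot I=\Gamma\sum_j(Y_{j+1}-Y_j)^2\ge\frac{2\Gamma}nI^2,\qquad\frac d{dt}\sum_j\ln l_j=-2\Gamma I.$$
If $I$ is ever positive, the first relation forces a collapse in finite time.

A solution without collapse thus has $I\le0$ for all time. By the second relation its lengths stay bounded below. By the first, all $Y_j$ are equal on its limit set. Since the even and odd sums agree, it converges to the uniform pattern $l_j=l=L/2n$.

Perturbations $\delta_j$ of that pattern satisfy $\ddot\delta_j=\Gamma^2l^{-4}(2\delta_j-\delta_{j+2}-\delta_{j-2})$. The linearization exchanges even and odd indices, so its eigenvalues occur in opposite pairs. On the $(2n-2)$-dimensional phase space they are $\pm2\Gamma l^{-2}\sin(\pi m/n)$, for $m=1,\dots,n-1$. The uniform pattern is a hyperbolic saddle, and its stable manifold has measure zero. ∎

Combined with Theorem 4, this shows that for almost every ratio of initial lengths, and $\lambda$ large, a facet of the true step shrinks to any prescribed fraction of its length in a time $O(\lambda^2/p)$.

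## V. Summary

The one-sided step model with a corner energy is approximated by Eq. (11) with relative error $O(\epsilon^2)$, and by Eq. (12) with relative error $O(\epsilon^4)$. The expansion continues to every order. It requires no smallness of the slope or of the anisotropy, and its bounds are uniform between the faceting and KS regimes. In the scaling of Ref. [7], it confirms the instability threshold for growing steps and the leading KS terms, and replaces the correction (24) by (23).

At large flux the step exists for all time with slope $O(1/|p|)$. Near equilibrium, long facets move according to (27), with a coefficient that is positive for every diffusion length.

The results concern periodic steps that are graphs, and the constants in Theorems 2 and 3 depend on the period. Theorem 4 starts from an already faceted step and stops before the first facet disappears. It proves the scaling $l\sim(pt)^{1/2}$ of the law of motion. A statistical coarsening law through many collapses is not proved here.

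## References

[1] M. Ondrejcek, W. Swiech, G. Yang, and C. P. Flynn, *J. Vac. Sci. Technol. B* **20**, 2473 (2002).

[2] H. Omi and T. Ogino, *Thin Solid Films* **380**, 15 (2000).

[3] G. S. Bales and A. Zangwill, *Phys. Rev. B* **41**, 5500 (1990).

[4] I. Bena, C. Misbah, and A. Valance, *Phys. Rev. B* **47**, 7408 (1993).

[5] Y. Saito and M. Uwaha, *J. Phys. Soc. Jpn.* **65**, 3576 (1996).

[6] G. Danker, O. Pierre-Louis, K. Kassner, and C. Misbah, *Phys. Rev. E* **68**, 020601 (2003).

[7] M. Khenner, "A longwave model for strongly anisotropic growth of a crystal step," arXiv:1308.2308 (2013).

[8] A. Di Carlo, M. E. Gurtin, and P. Podio-Guidugli, *SIAM J. Appl. Math.* **52**, 1111 (1992).

[9] A. A. Golovin, S. H. Davis, and A. A. Nepomnyashchy, *Physica D* **122**, 202 (1998).

[10] C.-M. Brauner, J. Hulshof, and L. Lorenzi, "Rigorous derivation of the Kuramoto–Sivashinsky equation in a 2D weakly nonlinear Stefan problem," arXiv:0907.2758 (2009).

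[11] C. L. Emmott and A. J. Bray, *Phys. Rev. E* **54**, 4568 (1996).

[12] S. J. Watson, F. Otto, B. Y. Rubinstein, and S. H. Davis, *Physica D* **178**, 127 (2003).

[13] H. Haddar, P. Joly, and H.-M. Nguyen, *Math. Models Methods Appl. Sci.* **15**, 1273 (2005).

[14] G. Schneider, *Commun. Math. Phys.* **164**, 157 (1994).

[15] P. Collet, J.-P. Eckmann, H. Epstein, and J. Stubbe, *Commun. Math. Phys.* **152**, 203 (1993).

[16] J. Goodman, *Commun. Pure Appl. Math.* **47**, 293 (1994).

[17] J. Carr and R. L. Pego, *Commun. Pure Appl. Math.* **42**, 523 (1989).
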